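\documentclass[journal,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\N{\mathbb{N}}
\def\cD{{\cal D}}
\def\cL{{\cal L}}
\def\sgn{\mathop{\rm sgn}}
\def\Im{\mathop{\rm Im}}
\def\bp{\noindent{\it Proof.}\ }
\def\ep{\hfill $\Box$}

\begin{document}

\title{Asymptotic throughput of binary exponential backoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary exponential backoff with $N$ saturated stations. A station whose current packet has suffered $k$ collisions transmits with probability $2^{-k}/w$, where the initial window $w$ does not depend on $N$. The standard prediction, derived by Kwak, Song and Miller in 2005 from an independence assumption, is that the throughput tends to $(\ln 2)/2$ as $N$ grows, whatever the value of $w$. To our knowledge, it had not even been proved that the throughput stays away from zero. We prove this for every $w\ge 1$, over every time horizon longer than a fixed polynomial in $N$. We then decide the status of the formula. It becomes exact when first $N$ and then $w$ tend to infinity. It is false for windows slightly larger than $2$, where the throughput is close to $1/2$ for every $N$. The proof of exactness shows that the mean field dynamics has no non-constant stationary regime, even when the load is infinite. We end with consequences for CSMA systems.
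\end{abstract}

\section{Introduction}

Binary exponential backoff is the contention rule of Ethernet \cite{MB} and of IEEE 802.11. A station halves its transmission probability after each collision and restores it after each success. The rule requires no knowledge of the number of competitors, and its purpose is to keep the channel useful however large that number is. Whether it does so is not obvious. It is unstable at every arrival rate when each packet brings its own station \cite{Aldous}, and it clears a batch of $N$ packets at a rate of only $\Theta(1/\log N)$ \cite{Bender}.

In this paper we consider the usual benchmark for the protocol, in which $N$ stations always have a packet to send. We ask how the throughput behaves when $N$ grows and the protocol is left unchanged. The accepted answer \cite{KSM,KAMG} rests on the assumption that collisions are independent events. We treat the exact Markov chain. We show that the throughput does not collapse, and we exhibit one regime where the accepted answer is right and one where it is wrong.

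\subsection{Model}

There are $N\ge 2$ stations and time is slotted. Fix a real number $w\ge 1$. Station $i$ has a counter $b_i\in\N=\{0,1,\ldots\}$ and a window $W_i=w2^{b_i}$. In each slot it attempts with probability $x_i=1/W_i$, independently of the others. If exactly one station attempts, it succeeds and its counter is reset to $0$. If several stations attempt, they collide and each of them increases its counter by one. The vector of counters $b(t)$, $t=0,1,\ldots$, is a Markov chain.

We use the following functions of the state:
\begin{align*}
G&=\sum_i x_i, & I&=\prod_i(1-x_i),\\
I_i&=\prod_{k\ne i}(1-x_k), & s_i&=x_iI_i,
\end{align*}
together with $S=\sum_i s_i$ and $\delta=2I-1$. Thus $G$ is the total attempt rate, $I$ is the probability of an idle slot, and $S$ is the probability of a success. Note that $I_i=I+s_i$ and $S\ge GI$. We write $n_j$ for the number of stations with counter $j$, and
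$$
a_j=\frac{n_j}{w2^j},\qquad y_j=n_0+\cdots+n_j ,
$$
so that $G=\sum_j a_j$. The drift of a function $F$ is $\cD F(b)=\E[F(b(1))-F(b)\mid b(0)=b]$.

For $w>2$ the chain has a unique stationary law $\pi$ (Proposition \ref{prop:erg}). The {\it throughput} is then $\theta=\theta(N,w)=\E_\pi S$, the long-run fraction of successful slots.

\subsection{Related work}

Most analyses of backoff follow Bianchi \cite{Bianchi} and assume that every attempt collides with the same probability, independently of the past. Under this decoupling assumption, Kwak, Song and Miller \cite{KSM} found the limit $(\ln 2)/2$ as $N\to\infty$; see also Kumar, Altman, Miorandi and Goyal \cite{KAMG}. These authors allow other waiting time distributions. We use the geometric one, as in \cite{GGMM,HLR,BB,BBF}.

Decoupling has been justified by mean field limits \cite{BMP10,SGK,BLB,CLJ}. These limits take $w$ proportional to $N$, so the protocol has to know the size of the network. The ratio $N/w$ is the load of the limiting system, and convergence to its fixed point is proved in \cite{BMP10,CLJ} under restrictions on this load. A fixed protocol corresponds to an infinite load, and these results do not apply to it.

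Less is known for fixed $w$. Barletta and Borgonovo \cite{BB} classified the chain as ergodic, null recurrent or transient; in our notation it is ergodic when $w>2$. With Filippini \cite{BBF}, they observed that decoupling can be inaccurate, and they computed throughputs above $(\ln 2)/2$ from a finer approximate model. Combes, Mathieu and Bonald \cite{CMB} recently studied recurrence and meta-stability of exponential backoff. We know of no rigorous positive lower bound on the throughput for $w>2$ that is uniform in $N$.

Stability under random arrivals is a separate question. It is studied in \cite{GGMM,HLR,AGM} for stations with queues, and in \cite{Aldous,GL} for an infinite population.

Our use of a mean field limit for Theorem \ref{th:main}(b) follows the work of Bordenave, McDonald and Proutiere \cite{BMP} on Aloha with fixed transmission probabilities. They pass to a mean field limit, control its long-run behavior through a workload balance, and transfer the conclusion to the finite system by studying subsystems in which some users have an infinite backlog. Here similar subsystems, in which some counters are infinite, appear in the proof of ergodicity. Their dynamics is monotone and ours is not, so the analysis of the limit needs a different argument.

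\subsection{Contributions}

We prove three facts about the exact chain.
\begin{itemize}
\item The throughput is bounded below by a constant that does not depend on $N$. This holds in equilibrium, and also over polynomially long horizons.
\item The value $(\ln 2)/2$ is correct in the limit $N\to\infty$ followed by $w\to\infty$.
\item It is not correct for all fixed $w$. As $w$ decreases to $2$, the throughput tends to $1/2$, uniformly in $N$.
\end{itemize}
Two tools give these results. The first is a drift inequality for the sum of the $m$ smallest windows, which yields estimates that are uniform in both $N$ and $w$. The second is an exact delay equation for the attempt rate in the mean field regime. Its kernel is positive, and this excludes oscillations.

Section II recalls the approximation and states the two main theorems. Section III gives exact relations for finite systems, and shows where the approximation fails. Section IV derives the mean field limit. Section V analyzes that limit and completes the proofs. Section VI deals with CSMA, and Section VII lists what remains open.

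\section{Approximate throughput}

\subsection{The approximation $\hat\theta$}

Suppose that each attempt collides with probability $p<1/2$, independently of everything else. On average, a packet then needs $1/(1-p)$ attempts and $w/(1-2p)$ slots. The attempt rate $x$ of a station should therefore satisfy
$$
x=\frac{1-2p}{w(1-p)},\qquad p=1-(1-x)^{N-1}.
$$
When $N\to\infty$, these equations force $p\to 1/2$ and $Nx\to\ln 2$. The predicted throughput $Nx(1-p)$ tends to
$$
\hat\theta=\frac{\ln 2}{2}=0.3465\ldots,
$$
for every $w$.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $w>2$.\\
(a) $\theta(N,w)>1/100$ for all $N\ge w$.\\
(b) If $w\to\infty$ and $N/w\to\infty$, then $\theta(N,w)\to\hat\theta$. In particular,
$$
\lim_{w\to\infty}\ \limsup_{N\to\infty}\ |\theta(N,w)-\hat\theta|=0 .
$$
(c) $\displaystyle\lim_{w\downarrow 2}\ \sup_{N\ge 2}\ |\theta(N,w)-1/2|=0$.
\end{theorem}

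\medskip
A stationary bound is of little use if equilibrium is very slow to appear. The next theorem makes no use of equilibrium, and it includes the classical protocol $w=1$.

\medskip
\begin{theorem}\label{th:time}
Let $w\ge 1$, and let all counters start at $0$. For every $T\ge wN^{120}$, the expected number of successes in the first $T$ slots is at least $T/(132\,w)$.
\end{theorem}

\medskip
We have not tried to optimize the constants. The proof of Theorem \ref{th:main}(b) has three steps.\\
(1) We bound the stationary attempt rate at counter $j$ by a summable sequence that depends neither on $N$ nor on $w$. The stationary chains then converge, along subsequences, to stationary solutions of a differential system.\\
(2) We show that every such solution is constant in time.\\
(3) The constant solutions form a continuum. Two relations inherited from the finite systems single out $G=\ln 2$.

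\medskip
\begin{remark}[Order of the limits]
Part (b) puts no upper bound on $N$ in terms of $w$. It would not follow from convergence to the fixed point at each finite load $N/w$, since that gives no uniformity in the load.
\end{remark}

\section{Accuracy of $\hat\theta$}

In this section $w>2$, and expectations are taken under $\pi$ unless stated otherwise.

\subsection{An exact relation}

Station $i$ attempts with probability $1/W_i$. Its window then doubles with probability $1-I_i$, and returns to $w$ otherwise. Hence, for any $w\ge1$,
\begin{equation}\label{eq:W}
\cD W_i=1-2I_i+ws_i=-\delta+(w-2)s_i .
\end{equation}
The term $-\delta$ is common to all stations, whatever their counters. The next lemma lets us take expectations without knowing that windows are integrable.

\medskip
\begin{lemma}\label{lem:zero}
Suppose the chain is stationary, $F\ge 0$ is a.s. finite, and $\E|F(b(1))-F(b(0))|<\infty$. Then $\E\,\cD F=0$.
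\end{lemma}

\bp The increment of $\min(F,u)$ has mean zero, and it is dominated by the absolute increment of $F$. Let $u\to\infty$. \ep

\medskip
From any state, the mean absolute increment of $W_i$ is at most $1$. So the lemma applies to $W_i$, and to any nonnegative Lipschitz function of the windows.

\medskip
\begin{prop}\label{prop:erg}
For $w>2$ the chain has a unique stationary law, to which it converges, and
\begin{equation}\label{eq:idle}
\E I=\frac12+\frac{(w-2)\,\theta}{2N}.
\end{equation}
\end{prop}

\medskip
The ergodicity is due to \cite{BB}; a short proof is given in the appendix. Relation (\ref{eq:idle}) is the mean of (\ref{eq:W}), summed over $i$. Thus the approximation always predicts the limiting idle probability correctly. What remains is to find how the busy slots divide between successes and collisions.

\subsection{Uniform bounds}

Rank the stations by increasing window, breaking ties by index. Let $W_{(m)}$ be the window of rank $m$, and let $S_{>m}$ be the sum of $s_i$ over the stations of rank greater than $m$.

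\medskip
\begin{prop}\label{prop:rank}
For $1\le m\le N$,
$$
\E\big[(W_{(m)}-w)\,S_{>m}\big]\le w-2 .
$$
\end{prop}

\bp Let $Y$ be the sum of the $m$ smallest windows, and let $A$ be the set of the first $m$ stations in the current state. Primes denote values after one slot. We always have $Y'\le\sum_{i\in A}W_i'$. If a station outside $A$ succeeds, it can replace the last station of $A$, and this bound improves by $W_{(m)}-w$. By (\ref{eq:W}),
$$
\cD Y\le -m\delta+(w-2)S-(W_{(m)}-w)S_{>m}.
$$
Now $\E\,\cD Y=0$ by Lemma \ref{lem:zero}, $\E\delta\ge 0$ by (\ref{eq:idle}), and $S\le 1$. \ep

\medskip
\begin{prop}\label{prop:tail}
For all $j\ge0$,
$$
\E a_j\le\min\big(\theta,\ 6\cdot 2^{-j/4}\big).
$$
In particular, $\E G\le 38$.
\end{prop}

\bp Let $R_j$ be the sum of $s_i$ over the stations with $b_i\ge j$. The number of stations with $b_i>j$ has drift $a_j-R_j$. So $\E a_j=\E R_j\le\theta$.

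Put $r=2^{j/4}$ and $m=\min(N,\lceil wr^2\rceil)$. The first $m$ stations contribute at most $m/(wr^4)\le 2/r$ to $R_j$. If $m=N$, we are done. Otherwise $m\ge wr^2$, and we must bound $\E S_{>m}$.

By Proposition \ref{prop:rank}, the event $\{W_{(m)}\ge w(1+r)\}$ contributes at most $1/r$. On its complement, $G\ge r^2/(1+r)\ge r/2$. Since $I_i\le e^{1-G}$, we then have
$$
S\le Ge^{1-G}\le \frac{4}{eG}\le\frac3r .
$$
The three bounds add up to $6/r$. Finally, $6/(1-2^{-1/4})<38$. \ep

\medskip
\noindent{\it Proof of Theorem \ref{th:main}(a).} For $N\ge w$, (\ref{eq:idle}) gives $\E(1-I)\ge(1-\theta)/2$. Also $1-I\le G$. Use the first bound of Proposition \ref{prop:tail} for $j<37$ and the second for $j\ge 37$. This gives
$$
(1-\theta)/2\le 37\,\theta+0.063,
$$
so $\theta>1/100$. \ep

\subsection{Windows close to 2}

The right-hand side in Proposition \ref{prop:rank} vanishes as $w\downarrow 2$. We show that collisions then disappear.

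\medskip
\noindent{\it Proof of Theorem \ref{th:main}(c).} Let $2<w\le 3$, and let $H=G-\max_i x_i$. A collision requires an attempt by a station other than the first, so $1-I-S\le H$. For $K\ge 1$ and $0<\epsilon<1$, define
\begin{align*}
B&=\{G\le K,\ H\ge\epsilon\},\\
B'&=\{G\le K,\ H\ge\epsilon/2,\ n_0=0\}.
\end{align*}
Since every $x_i\le 1/2$, we have
\begin{equation}\label{eq:four}
I\ge 4^{-G}.
\end{equation}
On $B'$, therefore, $(W_{(1)}-w)S_{>1}\ge wIH\ge 4^{-K}\epsilon$. Proposition \ref{prop:rank} gives $\pi(B')\le 4^K(w-2)/\epsilon$.

From any state of $B$, the chain moves into $B'$ with probability at least $c=27^{-K}(1-e^{-\epsilon})$. Indeed, if $n_0=0$, an idle slot suffices. Otherwise $1\le n_0\le 3K$. With probability at least $c$, all the stations with counter $0$ attempt, and so does some station other than the first. This collision leaves no counter at $0$. It halves some of the $x_i$ and keeps the others, so $G$ does not increase and $H$ loses at most a factor $2$.

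Stationarity gives $\pi(B)\le\pi(B')/c$. Using $\E G\le 38$, we obtain
$$
\E(1-I-S)\le\epsilon+\frac{38}{K}+\frac{4^K(w-2)}{c\,\epsilon}.
$$
The bound does not involve $N$. Let $w\downarrow 2$, then $\epsilon\to0$ and $K\to\infty$. The collision probability tends to $0$ and, by (\ref{eq:idle}), $\E I\to 1/2$. Both limits are uniform in $N$. \ep

\section{Mean field asymptotics}

We now let $w\to\infty$, with $N=N(w)$ arbitrary. We run the stationary chain for $t\in\mathbb Z$ and set $a^w_j(\tau)=a_j(b(\lfloor w\tau\rfloor))$. We describe the system by its attempt rates, because the empirical distribution of the counters may lose all its mass at infinity.

The limiting equations are
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot a_0&=Ge^{-G}-a_0,\\
\dot a_j&=2^{-j}\big((1-e^{-G})a_{j-1}-a_j\big),\quad j\ge1,
\end{aligned}
\end{equation}
where $G=\sum_j a_j$. A {\it stationary solution} is a stationary process $(a_j(\tau))_{j\ge0,\,\tau\in\mathbb R}$, with nonnegative continuous coordinates, that solves (\ref{eq:ode}) in integral form and has $\E G<\infty$. For such a solution, $\sum_j|\dot a_j|\le 2G$. Hence $G$ is continuous, all the $a_j$ and $G$ are continuously differentiable, and $|\dot G|\le 2G$.

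\medskip
\begin{theorem}\label{th:mf}
Along any sequence with $w\to\infty$, there is a subsequence on which $(a^w_j)_{j\ge0}$ converges in law to a stationary solution of (\ref{eq:ode}). The attempt rate $G$ at time $0$ converges jointly with it, and
$$
\theta\to\E[Ge^{-G}],\qquad \E_\pi I\to\E[e^{-G}].
$$
\end{theorem}

\bp For $0\le x\le1/2$ we have $e^{-x-x^2}\le 1-x\le e^{-x}$. Since $\sum_i x_i^2\le G/w$, it follows that
\begin{equation}\label{eq:pois}
|I-e^{-G}|\le 2/w,\qquad |I_i-e^{-G}|\le 2/w .
\end{equation}
The drifts of the counts are $\cD n_0=S-a_0$ and, for $j\ge1$,
$$
\cD n_j=\sum_{i:\,b_i=j-1}x_i(1-I_i)-a_j .
$$
Let $\Psi_j$ denote the right-hand side of the equation for $a_j$ in (\ref{eq:ode}). By (\ref{eq:pois}), $|w\,\cD a_j-\Psi_j|\le 2G/w$.

The increment of $n_j$ is a signed sum of independent attempt indicators, plus a correction of size at most $1$ when there is a success. Its conditional variance is thus at most $2G+2$. Recall that $\E G\le 38$. By Doob's inequality, for $\tau_0\le\tau$ in $w^{-1}\mathbb Z$,
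\begin{equation}\label{eq:pre}
a^w_j(\tau)=a^w_j(\tau_0)+\int_{\tau_0}^\tau\Psi_j(a^w(v))\,dv+o(1),
\end{equation}
where the error tends to $0$ in probability, uniformly on compact intervals.

The variables $a_j^w(\tau_0)$ are bounded in $L^1$. Moreover $\Psi_0\le1$, and $\Psi_j\le a_{j-1}$ for $j\ge 1$. By induction on $j$, (\ref{eq:pre}) shows that the supremum of $a^w_j$ over a compact interval is tight. Since $|\Psi_j|\le 1+a_{j-1}+a_j$ (with $a_{-1}=0$), it also shows that the paths are asymptotically equicontinuous. So the coordinates converge jointly along a subsequence, locally uniformly, and the limit is continuous and stationary.

By Proposition \ref{prop:tail}, $\E\sum_{j\ge J}a_j\le 38\cdot2^{-J/4}$. The same holds in the limit, by Fatou's lemma. Thus $G$ is approximated in $L^1$ by finite sums, uniformly in $w$. As $e^{-G}$ and $Ge^{-G}$ are bounded Lipschitz functions of $G$, we may pass to the limit in (\ref{eq:pre}). The last two claims follow from (\ref{eq:pois}). \ep

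\section{Asymptotic throughput}

\subsection{Stationary solutions of the limiting system}

\begin{theorem}\label{th:rigid}
In any stationary solution of (\ref{eq:ode}), $G$ is a.s. constant in time, and
\begin{equation}\label{eq:geom}
a_j=Ge^{-G}(1-e^{-G})^j,\qquad j\ge0 .
\end{equation}
\end{theorem}

\medskip
The proof compares the system with a single station whose attempts collide with a fixed probability $p\in(0,1)$. Put $q=1-p$. The counter of this station has the bounded generator
$$
(\cL F)_j=2^{-j}(pF_{j+1}+qF_0-F_j).
$$
Let $h(u)=e^{u\cL}h(0)$, with $h_j(0)=2^{-j}$. Thus $h_j(u)\in[0,1]$ is the mean attempt rate at time $u$ for a station that starts with counter $j$. The advantage of starting at $0$ is
$$
g_j(u)=h_0(u)-h_j(u).
$$
The following proposition, proved in the appendix, says that this advantage decays monotonically.

\medskip
\begin{prop}\label{prop:cm}
For every $p\in(0,1)$ and $j\ge1$, the function $d_j=-g_j'$ is strictly positive on $(0,\infty)$, and $g_j(u)\to0$ as $u\to\infty$. In particular, $\int_0^\infty d_j(u)\,du=1-2^{-j}$.
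\end{prop}

\medskip
\noindent{\it Proof of Theorem \ref{th:rigid}.} Fix $G^\star>0$. Take $q=e^{-G^\star}$, and put $f(\tau)=e^{-G(\tau)}-q$. The sign of $f$ is that of $G^\star-G$.

\medskip
\noindent\underline{A delay equation.} Suppose $|F_j|\le C2^{-j}$. Rearranging (\ref{eq:ode}) gives
\begin{equation}\label{eq:test}
\begin{aligned}
\frac{d}{d\tau}\sum_j2^ja_jF_j={}&\sum_j2^ja_j(\cL F)_j\\
&+f\sum_ja_j(F_0-F_{j+1}).
\end{aligned}
\end{equation}
Define
\begin{align*}
Z(\tau,u)&=\sum_j2^ja_j(\tau)\,h_j'(u),\\
\kappa(\tau,u)&=\sum_ja_j(\tau)\,d_{j+1}(u),\\
M(\tau)&=\sum_ja_j(\tau)(1-2^{-j-1}).
\end{align*}
By Proposition \ref{prop:cm}, $M(\tau)=\int_0^\infty\kappa(\tau,u)\,du$. Since $h'=\cL h$ and $h''=\cL h'$, both $2^jh_j'$ and $2^jh_j''$ are uniformly bounded. This justifies differentiating these series term by term.

Taking $F=h(0)$ and then $F=h'(u)$ in (\ref{eq:test}), we get
$$
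\dot G=Z(\tau,0)+fM,\qquad \partial_\tau Z=\partial_uZ-f\kappa .
$$
The second equation integrates to
$$
Z(0,0)=Z(-U,U)-\int_0^Uf(-v)\kappa(-v,v)\,dv .
$$
Now $2^jh_j'=g_j-pg_{j+1}$, where $g_0=0$. By stationarity,
$$
\E|Z(-U,U)|\le\sum_j\E[a_j]\,\big(g_j(U)+g_{j+1}(U)\big).
$$
This tends to $0$ as $U\to\infty$, by Proposition \ref{prop:cm} and dominated convergence. The integral over $(0,\infty)$ converges absolutely, since its mean absolute value is at most $\E M\le\E G$. Therefore, almost surely,
\begin{equation}\label{eq:delay}
\dot G(0)=f(0)M(0)-\int_0^\infty f(-v)\kappa(-v,v)\,dv .
\end{equation}

\medskip
\noindent\underline{The sign of $f$ cannot change.} The process $|G-G^\star|$ is stationary and integrable. Its derivative is a.e. $-\sgn(f)\dot G$, which is also integrable. Hence $\E[\sgn f(0)\,\dot G(0)]=0$. Stationarity also gives
$$
\E\big[|f(0)|M(0)\big]=\E\int_0^\infty|f(-v)|\,\kappa(-v,v)\,dv .
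$$
Multiply (\ref{eq:delay}) by $\sgn f(0)$ and take expectations. We obtain
$$
\E\int_0^\infty\big(|f(-v)|-\sgn f(0)\,f(-v)\big)\kappa(-v,v)\,dv=0 .
$$
The integrand is nonnegative, so it vanishes almost everywhere.

Since $|\dot G|\le2G$, either $G\equiv0$ or $G$ never vanishes. In the second case $\kappa(-v,v)>0$ for all $v>0$. By continuity, almost surely, $f(-v)\neq0$ then implies $\sgn f(0)=\sgn f(-v)$.

This holds simultaneously for all rational $G^\star>0$. So no such number lies strictly between $G(-v)$ and $G(0)$, and $G$ is constant on $(-\infty,0]$. By stationarity it is constant on $\mathbb R$.

The equations (\ref{eq:ode}) now have constant coefficients, and $0\le a_j\le G$ on the whole line. Solving them successively for $j=0,1,\ldots$ gives (\ref{eq:geom}). \ep

\subsection{Throughput of the finite system}

\noindent{\it Proof of Theorem \ref{th:main}(b).} Let $w\to\infty$ and $N/w\to\infty$. It suffices to show that $G=\ln2$ a.s. in every limit provided by Theorem \ref{th:mf}. From (\ref{eq:idle}) we already know that
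\begin{equation}\label{eq:half}
\E[e^{-G}]=1/2 .
\end{equation}
By Theorem \ref{th:rigid}, the limit has the form (\ref{eq:geom}), with $G$ possibly random. We shall exclude $G>\ln 2$.

Put $\eta_{-1}=0$ and $\eta_j=\sum_{k\le j}2^ka_k$. In a finite system, $\eta_j=y_j/w$. For $\mu>0$, define
$$
\Gamma_\mu=4^{-G}\sum_{j\ge0}(2^j-1)\,a_{j+1}\,1_{\{\eta_{j-1}<\mu<\eta_j\}} .
$$
Consider a finite system, and let $m=\lceil\mu w\rceil$. If $m>N$, then $\Gamma_\mu=0$. Otherwise, on the event $\{\eta_{j-1}<\mu<\eta_j\}$, the station of rank $m$ has counter $j$. All stations with counter $j+1$ rank above it, so (\ref{eq:four}) gives $S_{>m}\ge4^{-G}a_{j+1}$. Hence
$$
w\,\Gamma_\mu\le(W_{(m)}-w)S_{>m},
$$
and Proposition \ref{prop:rank} yields $\E\Gamma_\mu\le1$. As $\Gamma_\mu$ is a nonnegative lower semicontinuous function of $G$ and the $a_j$, this bound also holds in the limit.

Now let $\mu\to\infty$ along a sequence that avoids the countably many atoms of the limiting variables $\eta_j$. On the event $\{G>\ln 2\}$, we have $2(1-e^{-G})>1$, so (\ref{eq:geom}) gives $2^ja_{j+1}\to\infty$ and $\eta_j\to\infty$. The index $j$ selected by the indicator tends to infinity with $\mu$. Hence $\Gamma_\mu\to\infty$ on this event, and by Fatou's lemma the event has probability zero.

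Thus $e^{-G}\ge1/2$ a.s., and (\ref{eq:half}) forces $G=\ln2$. Finally, $\theta\to\E[Ge^{-G}]=\hat\theta$. \ep

\subsection{Finite horizons}

\noindent{\it Proof of Theorem \ref{th:time}.} Here $w\ge1$ and $b(0)=0$. For a function $F$ of the state, write $\overline F=T^{-1}\sum_{t<T}\E F(b(t))$. We must bound $\overline S$ from below.

\medskip
\noindent\underline{Collisions do not fill the channel.} Fix $J$ such that $u=w2^J\ge N$. Let $A=\{i:b_i\le J\}$ and $y=y_J=|A|$. Define
$$
\Phi=\frac1{y+1}\sum_{i\in A}W_i,\qquad \ell=\ln(1+y).
$$
Note that $0\le\Phi\le u$. With primes denoting values after one slot, we claim that
\begin{equation}\label{eq:phi}
\Phi'-\Phi\ge\frac1{y+1}\sum_{i\in A}(W_i'-W_i)-2u|\ell'-\ell| .
\end{equation}
This is an equality if $A$ does not change. If a collision removes $k$ stations from $A$, then
$$
\Phi'\ge\frac{\sum_{i\in A}W'_i-2uk}{y+1},\qquad \frac{k}{y+1}\le\ell-\ell' .
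$$
If a station enters $A$ by a success, the windows in $A$ are unchanged, $\Phi'\ge\Phi-u/(y+2)$, and $1/(y+2)\le\ell'-\ell$. This proves (\ref{eq:phi}).

By (\ref{eq:W}), the first term on the right of (\ref{eq:phi}) has conditional mean at least $\frac12-2I-S$ when $y\ge1$. The same is true when $y=0$, because then $G\le1/2$ and $I\ge1/2$.

The number $k$ of departures from $A$ is dominated by a binomial variable with parameters $n_J$ and $1/u$. Its mean is at most $n_J/u\le1$, so $\E[k(k+1)\mid b]\le3n_J/u$. Moreover,
$$
(\ell'-\ell)^-\le\frac{k}{y+1-k}\le\frac{k(k+1)}{y+1}.
$$
Writing $|\ell'-\ell|=(\ell'-\ell)+2(\ell'-\ell)^-$, we obtain
\begin{equation}\label{eq:lev}
\cD(\Phi+2u\ell)\ge\frac12-2I-S-\frac{12\,n_J}{y_J+1}.
\end{equation}
We also have $0\le\Phi+2u\ell\le2Nu$.

Average (\ref{eq:lev}) over $t<T$, and over the $\lceil96\ln(N+1)\rceil$ consecutive values of $J$ that start at $\lceil\log_2N\rceil$. Since
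$$
\frac{n_J}{y_J+1}\le\ln\frac{y_J+1}{y_{J-1}+1},
$$
the last term contributes at most $1/8$. For these values of $J$ we have $u\le2wN^{107}$, so $2Nu/T\le1/8$. Hence
\begin{equation}\label{eq:one}
2\overline I+\overline S\ge1/4 .
\end{equation}

\medskip
\noindent\underline{Idle slots imply successes.} Let $F=\max(1/G,4w)$. At time $0$, and after any success, $F$ takes its minimal value $4w$.

A collision reduces $G$ by a factor of at most $2$. So it can increase $F$ only if $G<1/(2w)$, and then by at most $2(G-G')/G^2$. Since $1-I_i\le G$, the mean increase is at most
$$
\frac1{G^2}\sum_ix_i^2(1-I_i)\le G\le2S .
$$
The last inequality uses $S\ge GI$ and $I\ge1/2$.

If $G\le1/(8w)$, a success has probability at least $G/2$, and it reduces $F$ by at least $1/(2G)$. Therefore
$$
\cD F\le2S-\tfrac14\,1_{\{G\le1/(8w)\}} .
$$
As $F$ starts from its minimum, the time average of $\PP(G\le1/(8w))$ is at most $8\overline S$. When $G>1/(8w)$, we have $I\le8wS$. So $\overline I\le16w\overline S$, and (\ref{eq:one}) gives $\overline S\ge1/(132w)$. \ep

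\section{Extensions: CSMA protocols}

\subsection{Model}

With carrier sensing, stations suspend their backoff while the channel is busy. Suppose that an idle slot lasts one time unit, a success lasts $\sigma$ units, and a collision lasts $\sigma_c$ units. Observed at the end of each such period, the counters form the chain studied above. For $w>2$, the ergodic theorem shows that the fraction of time spent in successful transmissions is
$$
\Theta=\frac{\sigma\theta}{\E I+\sigma\theta+\sigma_c(1-\E I-\theta)} .
$$

\subsection{Throughput}

By Theorem \ref{th:main}(a), for all $N\ge w$,
$$
\Theta\ge\frac{\sigma}{\sigma+100\max(1,\sigma_c)} .
$$
If collisions are detected in bounded time, the efficiency therefore tends to $1$ with the packet length, uniformly in the number of stations. In the regime of Theorem \ref{th:main}(b),
$$
\Theta\to\frac{\sigma\ln2}{1+\sigma\ln2+\sigma_c(1-\ln2)},
$$
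which is the value predicted by decoupling.

\medskip
\begin{remark}[Unequal windows]
Suppose station $i$ has its own initial window $w_i>2$. Then (\ref{eq:W}) holds with $w_i$ in place of $w$, and the proof of ergodicity is unchanged. The throughput $\theta_i$ of station $i$ satisfies $(w_i-2)\theta_i=\E\delta$. So the stations share the channel exactly in proportion to $1/(w_i-2)$, for every $N$. This can be compared with the large-$N$ ratios derived from the decoupled model in \cite{RKA}.
\end{remark}

\section{Conclusion}

Binary exponential backoff keeps a constant saturation throughput for any number of stations, without tuning its parameters. The classical value $(\ln2)/2$ is the limit of this throughput for large initial windows, but it is not valid for every window.

We have not proved that $\theta(N,w)$ converges as $N\to\infty$ for a fixed $w$. Theorem \ref{th:main} only locates its limit points, and does so sharply only at the two ends of the range of $w$. Our results also do not cover stations that fall silent when their queues are empty. For such stations, the drift (\ref{eq:W}) is no longer common to all, and this common drift is what Proposition \ref{prop:rank} relies on.

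\appendix

\noindent{\it Proof of Proposition \ref{prop:erg}.}

Allow counters to take the value $\infty$, in which case $x_i=0$. The extended chain is Feller on the compact space $(\N\cup\{\infty\})^N$, and $\delta$ is continuous on this space. The set of stations with a finite counter does not change over time. So any invariant law is a mixture of invariant laws for which this set is fixed.

If the set is empty, then $\delta=1$. If it contains a station $i$, then (\ref{eq:W}) and Lemma \ref{lem:zero} give $\E\delta=(w-2)\E s_i>0$. Hence $\delta$ has positive mean under every invariant law.

It follows that there are $T\ge1$ and $c\in(0,1]$ such that, for all $b$,
\begin{equation}\label{eq:unif}
\E_b\sum_{t<T}\delta(b(t))\ge cT .
\end{equation}
Indeed, the left-hand side is continuous in $b$. If (\ref{eq:unif}) failed, then for every $T$ some initial state would make it nonpositive. A weak limit of the corresponding occupation measures would be an invariant law with $\E\delta\le0$.

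Choose $\gamma\in(0,1)$ with $2^{1+\gamma}-2\le c/2$. At states with finite counters,
\begin{align*}
\cD W_i^{1+\gamma}&=W_i^\gamma\big(2^{1+\gamma}(1-I_i)-1\big)+w^{1+\gamma}s_i\\
&\le W_i^\gamma(c/2-\delta)+w^\gamma .
\end{align*}
During $T$ slots, $W_i$ changes with probability at most $T/W_i(0)$, and it stays below $2^TW_i(0)$. So $\E|W_i(t)^\gamma-W_i(0)^\gamma|\le T2^T$ for $t\le T$. With (\ref{eq:unif}), this gives
$$
\E_bW_i(T)^{1+\gamma}-W_i(0)^{1+\gamma}\le-\frac{cT}2W_i(0)^\gamma+C,
$$
where $C$ does not depend on $b$.

Summing over $i$, we see that $\sum_iW_i^{1+\gamma}$ satisfies Foster's criterion for the $T$-step chain. The state $0$ is accessible from every state, since the stations can succeed in turn. It is aperiodic, since a slot can be idle. This proves ergodicity. \ep

\medskip
\noindent{\it Proof of Proposition \ref{prop:cm}.}

We use the following characterization of Stieltjes functions \cite{Berg,SSV}. Let $F$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and nonnegative on $(0,\infty)$, with $\Im F(z)\le0$ whenever $\Im z>0$. Then
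\begin{equation}\label{eq:st}
F(z)=c+\int_{[0,\infty)}\frac{\nu(dx)}{z+x}
\end{equation}
for some $c\ge0$ and some nonnegative measure $\nu$. We shall apply this to the Laplace transform of $g_j$.

\medskip
\noindent\underline{The Laplace transform.} Put $\lambda_k=2^{-k}$. Let $(\alpha_k)_{k\ge0}$ be the probability distribution defined by $\alpha_k(1-\lambda_k)=p\,\alpha_{k-1}$ for $k\ge1$. It exists because $p<1$. Summing this recursion gives $\sum_k\alpha_k\lambda_k=q$. Define
$$
\varphi(z)=\sum_k\frac{\alpha_k\lambda_k}{\lambda_k+z},\qquad
\chi(z)=\sum_k\frac{\alpha_k}{\lambda_k+z},
$$
and $\psi=1-\varphi=z\chi$. From
$$
\frac{1+z}{1+2^kz}=\lambda_k+\frac{1-\lambda_k}{1+2^kz},
$$
we deduce that
\begin{equation}\label{eq:fe}
(1+z)\varphi(z)=q+p\,\varphi(2z).
\end{equation}

For $z>0$, the Laplace transform $\hat h(z)$ is the unique bounded solution of $(z-\cL)\hat h=h(0)$. This equation reads
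$$
(1+2^jz)\hat h_j-p\hat h_{j+1}-q\hat h_0=1,\qquad j\ge0 .
$$
By (\ref{eq:fe}), its solution is $\hat h_j=\varphi(2^jz)/(q\psi(z))$. Hence
\begin{equation}\label{eq:gh}
q\,\hat g_j(z)=\frac{\psi(2^jz)}{\psi(z)}-1 .
\end{equation}
On $(0,\infty)$ we have $0<\psi(z)\le\psi(2^jz)\le2^j\psi(z)$. So $\hat g_j$ is nonnegative and bounded there.

\medskip
\noindent\underline{Its sign in the upper half-plane.} Let $\Im z>0$. Each term $z/(\lambda_k+z)$ has positive imaginary part, so $\arg\psi(z)\in(0,\pi)$. In particular, (\ref{eq:gh}) extends holomorphically to $\mathbb C\setminus(-\infty,0]$. Equation (\ref{eq:fe}) can be rewritten as
$$
p\,\frac{\psi(2z)}{\psi(z)}=1-\frac{\varphi(z)}{\chi(z)} .
$$
Symmetrizing the double sum for $\varphi\overline\chi$ gives
$$
\Im\big(\varphi\overline\chi\big)=\frac{\Im z}2\sum_{k,l}\frac{\alpha_k\alpha_l(\lambda_k-\lambda_l)^2}{|\lambda_k+z|^2|\lambda_l+z|^2}\ge0 .
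$$
Therefore $\Im(\psi(2z)/\psi(z))\le0$. Both arguments lie in $(0,\pi)$, so this means that $\arg\psi(2z)\le\arg\psi(z)$. Iterating, we get $\arg\psi(2^jz)\le\arg\psi(z)$, and thus $\Im\hat g_j(z)\le0$.

So $\hat g_j$ has the form (\ref{eq:st}). We have $c=0$ because $g_j$ is bounded. We have $\nu(\{0\})=0$ because $\hat g_j$ is bounded on $(0,\infty)$. By uniqueness of Laplace transforms,
$$
g_j(u)=\int_{(0,\infty)}e^{-xu}\,\nu(dx),
$$
and $\nu$ has total mass $g_j(0)=1-2^{-j}>0$. All the claims follow from this formula. \ep

\begin{thebibliography}{99}

\bibitem{AGM} H.~Al-Ammal, L.~A. Goldberg and P.~MacKenzie. An improved stability bound for binary exponential backoff. {\it Theory Comput. Syst.}, 2001.

\bibitem{Aldous} D.~J. Aldous. Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels. {\it IEEE Trans. Inf. Theory}, 33(2), 1987.

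\bibitem{BB} L.~Barletta and F.~Borgonovo. Stability and instability conditions for slotted Aloha with exponential backoff. arXiv:1702.00991, 2017.

\bibitem{BBF} L.~Barletta, F.~Borgonovo and I.~Filippini. The throughput and access delay of slotted-Aloha with exponential backoff. {\it IEEE/ACM Trans. Netw.}, 26(1), 2018.

\bibitem{BLB} M.~Bena\"{\i}m and J.-Y. Le~Boudec. A class of mean field interaction models for computer and communication systems. {\it Perform. Eval.}, 65, 2008.

\bibitem{Bender} M.~A. Bender, M.~Farach-Colton, S.~He, B.~C. Kuszmaul and C.~E. Leiserson. Adversarial contention resolution for simple channels. In {\it Proc. SPAA}, 2005.

\bibitem{Berg} C.~Berg. Stieltjes--Pick--Bernstein--Schoenberg and their connection to complete monotonicity. In {\it Positive Definite Functions: From Schoenberg to Space-Time Challenges}, 2008.

\bibitem{Bianchi} G.~Bianchi. Performance analysis of the IEEE 802.11 distributed coordination function. {\it IEEE J. Sel. Areas Commun.}, 18(3), 2000.

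\bibitem{BMP} C.~Bordenave, D.~McDonald and A.~Proutiere. Asymptotic stability region of slotted-Aloha. arXiv:0809.5023, 2008.

\bibitem{BMP10} C.~Bordenave, D.~McDonald and A.~Proutiere. A particle system in interaction with a rapidly varying environment: mean field limits and applications. {\it Netw. Heterog. Media}, 5(1), 2010.

\bibitem{CLJ} J.-W. Cho, J.-Y. Le~Boudec and Y.~Jiang. On the asymptotic validity of the decoupling assumption for analyzing 802.11 MAC protocol. {\it IEEE Trans. Inf. Theory}, 58(11), 2012.

\bibitem{CMB} R.~Combes, F.~Mathieu and T.~Bonald. Exponential backoff: meta-stability and implicit admission control. arXiv:2609.37073, 2026.

\bibitem{GL} L.~A. Goldberg and J.~Lapinskas. The instability of all backoff protocols. arXiv:2602.21315, 2026.

\bibitem{GGMM} J.~Goodman, A.~G. Greenberg, N.~Madras and P.~March. Stability of binary exponential backoff. {\it J. ACM}, 35(3), 1988.

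\bibitem{HLR} J.~H{\aa}stad, T.~Leighton and B.~Rogoff. Analysis of backoff protocols for multiple access channels. {\it SIAM J. Comput.}, 25(4), 1996.

\bibitem{KAMG} A.~Kumar, E.~Altman, D.~Miorandi and M.~Goyal. New insights from a fixed-point analysis of single cell IEEE 802.11 WLANs. {\it IEEE/ACM Trans. Netw.}, 15(3), 2007.

\bibitem{KSM} B.-J. Kwak, N.-O. Song and L.~E. Miller. Performance analysis of exponential backoff. {\it IEEE/ACM Trans. Netw.}, 13(2), 2005.

\bibitem{MB} R.~M. Metcalfe and D.~R. Boggs. Ethernet: distributed packet switching for local computer networks. {\it Commun. ACM}, 19(7), 1976.

\bibitem{RKA} V.~Ramaiyan, A.~Kumar and E.~Altman. Fixed point analysis of single cell IEEE 802.11e WLANs: uniqueness and multistability. {\it IEEE/ACM Trans. Netw.}, 16(5), 2008.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek. {\it Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.

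\bibitem{SGK} G.~Sharma, A.~Ganesh and P.~Key. Performance analysis of contention based medium access control protocols. {\it IEEE Trans. Inf. Theory}, 55(4), 2009.

\end{thebibliography}

\end{document}
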